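# Zeta functions of two-dimensional orders without a slice, and of du Val singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Lynch computed the ideal zeta function of a local order on a surface that has a homogeneous slice. We compute it for every reflexive order of global dimension two, and determine exactly when the multivariable form of their product formula holds. We then treat singular orders, including all orders of finite Cohen–Macaulay type. For split du Val singularities, in equal or mixed characteristic, the answer is a theta series divided by an infinite product. The formulas have motivic versions, which give the classes of the punctual Hilbert schemes of all Kleinian singularities.

## 1. Introduction

Let $(R,\mathfrak m)$ be a complete noetherian commutative local ring with residue field $\mathbb F_q$, and let $A$ be a module-finite $R$-algebra. Modules are finitely generated left modules. Let $S_i$ $(i\in I)$ be the simple modules and $P_i$ their projective covers. Write $\operatorname{End}S_i=\mathbb F_{q_i}$, where $q_i=q^{d_i}$.

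For $v\in\mathbb N^I$, let $z_v(M)$ be the number of submodules $N\subseteq M$ such that $M/N$ has finite length with composition multiplicities $v$. Then
$$\zeta_M(s)=\sum_N|M/N|^{-s}=\sum_v z_v(M)\prod_i|S_i|^{-v_is}.$$
Zeta functions of orders on surfaces are Euler products of such series.

### Previous results

A *slice* of $A$ is a normal non-zero-divisor $z\in\operatorname{rad}A$ such that $A/(z)$ is a product of maximal orders over discrete valuation rings. The main local theorem of Chan and Lynch [CL] states that if an order $A$ has a slice and $A/\operatorname{rad}A\cong M_r(\mathbb F_Q)^m$, then
$$\zeta_A(s)=\prod_{n\ge1}\prod_{j=1}^r(1-Q^{nr-j-nrs})^{-m}.\tag{1}$$
They ask how generally (1) holds, particularly for terminal orders, and whether there are motivic versions.

Lynch [Ly] gives a multivariable form of (1). He also gives a sum formula under a weaker slicing hypothesis: there is an invertible ideal $\mathfrak a\subseteq\operatorname{rad}A$ such that the finite-colength left ideals of $A/\mathfrak a$ are projective.

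For preprojective algebras, the corresponding counts are governed by Hausel's formula for quiver varieties [H]; see also [BSV]. For Hilbert schemes of the singular surfaces $\mathbb C^2/G$, $G\subset SL_2$, the Euler characteristics were found by Gyenge–Némethi–Szendrői [GNS] and Nakajima [N2]. Bertsch–Gyenge–Szendrői [BGS] extended this to orbifold Quot schemes. I know of no earlier closed formula for the point counts or motivic classes of these singular Hilbert schemes.

### New results

Call $A$ *regular* if $\operatorname{depth}_RA\ge2$ and $\operatorname{gl.dim}A\le2$. Over a two-dimensional normal domain, every reflexive order of global dimension two is regular. In particular, this applies to maximal orders of global dimension two.

For regular $A$, Lemma 7 shows that the minimal resolutions have the form
$$0\to P_{\tau i}\to\bigoplus_jP_j^{a_{ji}}\to P_i\to S_i\to0\tag{2}$$
for a permutation $\tau$ of $I$. Let $1_i$ denote the standard basis of $\mathbb Z^I$, and put
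$$\tau1_i=1_{\tau i},\qquad C1_i=1_i+1_{\tau i}-\sum_ja_{ji}1_j,\qquad u\cdot v=\sum_i d_iu_iv_i,\qquad\chi(u,v)=Cu\cdot v.$$
Let $\mathbb T$ be the algebra of formal sums $\sum_{v\in\mathbb N^I}c_vt^v$ with rational coefficients and multiplication
$$t^ut^v=q^{-\chi(v,u)}t^{u+v}.$$

Fix a projective module $P=\bigoplus P_i^{w_i}$, and set $z_v=z_v(P)$ and $Z=\sum z_vt^v$. For $J\subseteq I$, let $z_v^J$ count those submodules counted by $z_v$ for which $\operatorname{soc}(P/N)$ contains no $S_j$ with $j\in J$.

Let $K_J$ be the set of eventually zero sequences $\mathbf k=(k_0,k_1,\dots)$ in $\mathbb N^I$ with $k_0\in\mathbb N^J$ and $k_n-\tau k_{n+1}\in\mathbb N^I$ for all $n$. Define
$$(q)_a=\prod_i\prod_{j=1}^{a_i}(1-q_i^j),\qquad(q)_{\mathbf k}=\prod_{n\ge0}(q)_{k_n-\tau k_{n+1}},$$
$$D_J=\sum_{\mathbf k\in K_J}\frac{q^{w\cdot(k_0+k_1+\cdots)}}{(q)_{\mathbf k}}\,t^{k_0}t^{k_1}t^{k_2}\cdots,\qquad
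H_J(u)=\sum_{\mathbf k\in K_J}\frac{q^{w\cdot\tau(k_1+k_2+\cdots)}}{(q)_{\mathbf k}}\,t^{u+k_0}t^{k_1}t^{k_2}\cdots.$$

**Theorem 1.** *For every regular $A$ and every projective $P$,*
$$Z=D_I^{-1}H_I(0).$$
*More generally, $\sum_uz_u^JH_J(u)=D_JZ$ for every $J\subseteq I$.*

Since $H_J(u)=t^u+(\text{higher terms})$, this determines all the $z^J_u$. When $\tau=\mathrm{id}$, all $d_i=1$ and all $a_{ii}=0$, the first formula is Hausel's expression.

**Theorem 2.**

(a) *If $A$ is regular and $C=0$, then, with $t_i=t^{1_i}$,*
$$Z=\prod_{i\in I}\prod_{n\ge0}\prod_{j=0}^{w_i-1}\Bigl(1-q_i^{\,j+w_{\tau i}+\dots+w_{\tau^ni}}\;t_it_{\tau i}\cdots t_{\tau^ni}\Bigr)^{-1}.\tag{3}$$

(b) *Let $A$ be regular and torsion-free over a domain $R$. Then (3), read in commuting variables, holds for $P=A$ if and only if $C=0$. This is automatic when $A/\operatorname{rad}A$ is simple.*

(c) *Let $R\to R'$ be a flat local map of complete noetherian local rings, with $\mathfrak mR'$ maximal. If $A\otimes_RR'$ has a slice, then $A$ is regular and $C=0$.*

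Taking $R'=R$, all $w_i=r$ and $t_i=q_i^{-rs}$ recovers (1). The terminal models of Chan–Ingalls [CI] have slices [CL, §3]. So the product formula holds for every order that becomes one of these models after extension of the residue field. No roots of unity are needed in $R$, and such an order need not itself have a slice (Example 9).

The remaining theorems concern singular rings. For an idempotent $e\in A$, put $J=\{i:eS_i=0\}$. The simple $eAe$-modules are the $eS_i$ with $i\notin J$.

**Theorem 3.** *If $A$ is regular, the $eAe$-module $eP$ satisfies*
$$z_u(eP)=\sum_{v|_{I\setminus J}=u}z_v^J.$$
*Let $R$ be a two-dimensional normal domain, and let $B$ be a reflexive $R$-order with finitely many indecomposable $R$-reflexive modules. Then $B=eAe$ for some regular $A$, and every $R$-reflexive $B$-module has the form $eP$. Thus Theorem 1 computes the zeta functions of all these modules.*

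Let $\Delta$ be an irreducible ADE root system, normalised by $(\alpha,\alpha)=2$. Let $Q_\Delta$ be its root lattice, $\rho$ its Weyl vector and $h$ its Coxeter number. For a weight $\beta$, put
$$\varepsilon(\beta)=\prod_{\alpha>0}\operatorname{sgn}\sin\frac{\pi(\beta+\rho,\alpha)}{h+1},\qquad
\gamma(\beta)=\varepsilon(\beta)\,q^{\frac{(\beta,\beta)}2-\frac{(\beta,\beta+2\rho)}{2(h+1)}}.$$
Here $\operatorname{sgn}0=0$, and the exponent is an integer whenever $\varepsilon(\beta)\neq0$. For reducible $\Delta$, define $\gamma$ as the product over the components.

**Theorem 4.** *Let $A$ be regular, with $\tau=\mathrm{id}$ and all $d_i=1$. Suppose that the submatrix $C_J$ is a Cartan matrix with ADE components, and let $\varpi_j$ be its fundamental weights. Then*
$$z_u(eP)=\sum_{v|_{I\setminus J}=u}z_v\;\gamma\Bigl(\sum_{j\in J}(w-Cv)_j\varpi_j\Bigr).$$

This is a $q$-analogue of the Euler characteristic substitution rules of [N2, BGS].

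Call $R$ *split du Val of type $\Delta$* if it is a two-dimensional normal domain with a rational singularity, and the exceptional curves of its minimal resolution are projective lines over the residue field whose intersection matrix is minus the Cartan matrix of $\Delta$. For example, $\mathbb Z_p[[x,y]]/(xy-p^{r+1})$ has type $A_r$. There is no restriction on the characteristic.

**Theorem 5.** *Let $R$ be split du Val of type $\Delta$, where $\Delta$ has rank $r$. Then*
$$\sum_{n\ge0}\#\{\text{ideals of colength }n\}\,T^n=\frac{\Theta_\Delta(q,T)}{\prod_{m\ge1}(1-q^{m-1}T^m)(1-q^mT^m)^r},$$
*where*
$$\Theta_\Delta(q,T)=\sum_{\beta\in Q_\Delta}\gamma(\beta)\,T^{(\beta,\beta)/2}.$$
*Consequently, let $X$ be a normal integral two-dimensional scheme of finite type over $\mathbb Z$ with only split du Val singularities, and let $Y$ be its minimal resolution. Then, with $q_x=|\kappa(x)|$,*
$$\zeta_{\mathcal O_X}(s)=\prod_{x\text{ singular}}\Theta_{\Delta_x}(q_x,q_x^{-s})\ \prod_{m\ge1}\zeta^{\rm Serre}_Y(m(s-1)+1).$$

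Here $\zeta_Y^{\rm Serre}(s)=\prod_y(1-|\kappa(y)|^{-s})^{-1}$, the product being over closed points.

**Theorem 6.** *Replace $\mathbb F_q$ by any field $\mathbb F$. Assume that $R$ is an $\mathbb F$-algebra with residue field $\mathbb F$, and that $\operatorname{End}S_i=\mathbb F$ for all $i$. Replace each count by the class of the corresponding Quot scheme, or locus in it, in $K_0(\mathrm{Var}_{\mathbb F})$. These classes are polynomials in $\mathbb L=[\mathbb A^1]$. The formulas of Theorems 1, 2(a), 3 and 4, and the local formula of Theorem 5, hold with $q=\mathbb L$.*

In particular, Theorem 5 gives the motivic classes of the punctual Hilbert schemes of $\mathbb C^2/G$ for all finite $G\subset SL_2(\mathbb C)$.

The closed formula of Theorem 5 is proved only for split singularities. I do not claim that every terminal order on an arithmetic surface is regular.

## 2. Generators and socles

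Let $A$ be regular. For $N\subseteq P$ of finite colength, let $v(N)$, $s(N)$ and $g(N)$ be the multiplicity vectors of $P/N$, $\operatorname{soc}(P/N)$ and $N/\operatorname{rad}N$, respectively.

**Lemma 7.** *The minimal resolutions have the form (2), with $\tau$ a permutation and $q_{\tau i}=q_i$. Moreover,*
$$\chi(u,v)=\chi(v,\tau u),\qquad g(N)=w-Cv(N)+\tau s(N).\tag{4}$$

*Proof.* A finite-length left or right module $V$ is annihilated by an $A$-regular sequence of length two in $\mathfrak m$. Hence $\operatorname{Ext}^n_A(V,A)=0$ for $n\ne2$. It follows that $V\mapsto V^\dagger=\operatorname{Ext}^2_A(V,A)$ is an exact duality between finite-length left and right modules. The $A$-dual of the minimal resolution of $V$ is the minimal resolution of $V^\dagger$.

In particular $S_i^\dagger$ is simple. So the last term of the resolution of $S_i$ is an indecomposable projective $P_{\tau i}$, and $S_i^\dagger$ is the top of $\operatorname{Hom}_A(P_{\tau i},A)$. Since $\dagger$ is a duality, $\tau$ is a permutation and $q_{\tau i}=q_i$.

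If $V$ has multiplicity vector $v$, then $Cv$ is its class in $K_0(A)=\bigoplus\mathbb Z[P_i]$. Therefore $\chi$ is the Euler form $\sum_n(-1)^n\operatorname{length}_R\operatorname{Ext}^n_A$. Dualising (2) gives
$$\operatorname{Ext}^n_A(S_i,V)\cong\operatorname{Tor}^A_{2-n}(S_i^\dagger,V).$$
The $R$-length of the right side is $d_i$ times the multiplicity of $P_{\tau i}$ in degree $2-n$ of the minimal resolution of $V$. Taking alternating sums gives $\chi(1_i,v)=d_i(Cv)_{\tau i}=\chi(v,1_{\tau i})$.

For $V=P/N$ we obtain
$$\operatorname{Hom}(S_i,V)\cong\operatorname{Tor}_2(S_i^\dagger,V)\cong\operatorname{Tor}_1(S_i^\dagger,N).$$
As $N$ has projective dimension at most one, its minimal resolution is therefore
$$0\to\bigoplus P_{\tau i}^{s(N)_i}\to\bigoplus P_i^{g(N)_i}\to N\to0.$$
Its class in $K_0(A)$ is $w-Cv(N)$, which proves the second identity. ∎

Write $\binom sk=\prod_i\binom{s_i}{k_i}_{q_i}$ for the product of Gaussian binomial coefficients.

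**Lemma 8.** *For all $v,k\in\mathbb N^I$,*
$$\sum_{v(N')=v+k}\binom{s(N')}k=\sum_{v(N)=v}\binom{g(N)}k.$$

*Proof.* Both sides count the pairs $N'\subseteq N\subseteq P$ with $v(N)=v$ and $N/N'\cong\bigoplus S_i^{k_i}$. ∎

Such Grassmannian correspondences are familiar from quiver varieties; compare Lusztig's fermionic form [Lu]. We now solve the resulting recursion for arbitrary $\tau$ and $q_i$.

## 3. Proof of Theorem 1

Put $\eta(k)=\prod_i(-1)^{k_i}q_i^{k_i(k_i-1)/2}$. In commuting variables $y_i$, define
$$\mathsf e_s=\sum_{a\in\mathbb N^I}\frac{q^{s\cdot a}y^a}{(q)_a}\qquad(s\in\mathbb N^I).$$
Comparing coefficients gives $\mathsf e_{s+1_i}=(1-q_i^{s_i}y_i)\mathsf e_s$. Together with the $q$-binomial theorem, this yields
$$\frac{\mathsf e_s}{\mathsf e_0}=\prod_i\prod_{j=0}^{s_i-1}(1-q_i^jy_i)=\sum_k\eta(k)\binom sk y^k.\tag{5}$$

Set $\phi(v,k)=\eta(k)\sum_{v(N)=v}\binom{s(N)}k$, which vanishes unless $k\le v$. Then
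$$\sum_{a+k=m}\frac{\phi(v+k,k)}{(q)_a}
=\sum_{v(N)=v}\frac{q^{g(N)\cdot m}}{(q)_m}
=q^{w\cdot m-\chi(v,m)}\sum_{a+\tau k=m}\frac{\phi(v,k)}{(q)_a}.\tag{6}$$
The first equality uses Lemma 8 and (5) for $g(N)$. The second uses (4) and (5) for $\tau s(N)$.

Let $\mathbb S\supset\mathbb T$ be the algebra of formal sums of monomials $t^vy^k$, with $v,k\in\mathbb N^I$ and
$$(t^vy^k)(t^uy^l)=q^{-\chi(u,v+k)}\,t^{u+v}y^{k+l}.\tag{7}$$
Thus the $y_i$ commute, and $y^kt^v=q^{-\chi(v,k)}t^vy^k$. Define a continuous linear map $\sigma:\mathbb S\to\mathbb S$ by
$$\sigma(t^vy^k)=q^{w\cdot\tau k}\,y^{\tau k}t^{v+k}.$$
It fixes $\mathbb T$. It is multiplicative because
$$y^{\tau k}t^{v+k}\,y^{\tau l}t^{u+l}=q^{\chi(v+k,\tau l)-\chi(u+l,v+k)}\,y^{\tau(k+l)}t^{u+v+k+l},$$
and the exponent equals $-\chi(u,v+k)$ by (4).

Put $\Psi=\sum_{v,k}\phi(v+k,k)\,t^vy^k$. Equation (6) is the coefficient of $t^vy^m$ in the identity
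$$\Psi\,\mathsf e_0=\mathsf e_w\,\sigma(\Psi).$$
Iterating gives
$$\Psi\,\mathsf e_0\,\sigma(\mathsf e_0)\cdots\sigma^{n-1}(\mathsf e_0)=\mathsf e_w\,\sigma(\mathsf e_w)\cdots\sigma^{n-1}(\mathsf e_w)\,\sigma^n(\Psi).$$
The monomial $\sigma^n(t^vy^k)$ has total $t$-degree $|v|+n|k|$. Hence $\sigma^n(\Psi)\to Z$, and the ordered products $E_s=\mathsf e_s\,\sigma(\mathsf e_s)\,\sigma^2(\mathsf e_s)\cdots$ converge. Therefore
$$\Psi E_0=E_wZ.\tag{8}$$

To expand these products, take an eventually zero sequence $(a_n)$ in $\mathbb N^I$ and define $k_n=a_n+\tau k_{n+1}$. This is a bijection onto $K_I$. By induction on the length of the sequence,
$$y^{a_0}\sigma(y^{a_1})\sigma^2(y^{a_2})\cdots=q^{w\cdot\tau(k_1+k_2+\cdots)}\,y^{k_0}t^{k_1}t^{k_2}\cdots.$$
Since $\sum_{n\ge0}a_n+\tau\sum_{n\ge1}k_n=\sum_{n\ge0}k_n$, we get
$$E_0=\sum_{\mathbf k\in K_I}\frac{q^{w\cdot\tau(k_1+k_2+\cdots)}}{(q)_{\mathbf k}}y^{k_0}t^{k_1}t^{k_2}\cdots,\qquad
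E_w=\sum_{\mathbf k\in K_I}\frac{q^{w\cdot(k_0+k_1+\cdots)}}{(q)_{\mathbf k}}y^{k_0}t^{k_1}t^{k_2}\cdots.$$

Define a continuous linear map $\pi_J:\mathbb S\to\mathbb T$ by sending $t^vy^k$ to $t^{v+k}$ if $k\in\mathbb N^J$, and to $0$ otherwise. By (7), it is right $\mathbb T$-linear. Also, if $\pi_J(F)=\sum c_ut^u$, then $\pi_J(Fy^k)$ equals $\sum c_ut^{u+k}$ for $k\in\mathbb N^J$, and equals $0$ otherwise.

Evaluate the polynomial (5) at $y_j=1$ for $j\in J$ and $y_i=0$ for $i\notin J$. This shows that $\sum_{k\in\mathbb N^J}\eta(k)\binom sk$ is $1$ if $s|_J=0$, and is $0$ otherwise. Hence $\pi_J(\Psi)=\sum_u z_u^Jt^u$. Applying $\pi_J$ to (8) now gives
$$\sum_uz_u^JH_J(u)=D_JZ.$$
A nonzero finite-length module has nonzero socle, so $\pi_I(\Psi)=1$. Thus $H_I(0)=D_IZ$. ∎

## 4. Proof of Theorem 2

**(a)** If $C=0$, then $\mathbb S$ is commutative and $\pi_I$ is the ring homomorphism $y_i\mapsto t_i$. By (8) and (5),
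$$Z=\pi_I(E_0/E_w)=\prod_{n\ge0}\prod_i\prod_{j<w_i}\bigl(1-q_i^j\,\pi_I\sigma^n(y_i)\bigr)^{-1}.$$
Since $\sigma(y_i)=q_i^{w_{\tau i}}t_iy_{\tau i}$, this is (3).

**(b)** Each $P_i$ has positive $R$-rank, and the class $C1_i$ has rank zero. If $|I|=1$, this forces $C=0$.

In general, suppose that (3) holds for $P=A$, so that all $w_i\ge1$. Fix $i$, and write $[n]=(q_i^n-1)/(q_i-1)$. There are $[w_i]$ submodules with quotient $S_i$. By (4), each has $g(N)_i=w_i-1+a_{ii}$.

Apply Lemma 8 with $v=k=1_i$. On the left side, a semisimple quotient is counted $q_i+1$ times and any other quotient once. Hence
$$z_{2\cdot1_i}=[w_i]\,[w_i-1+a_{ii}]-q_i\binom{w_i}2_{q_i}.$$
This is strictly increasing in $a_{ii}$. The coefficient of $t_i^2$ in (3) is $\binom{w_i+1}2_{q_i}+\delta_{i,\tau i}\,q_i^{w_i}[w_i]$, which is the value at $a_{ii}=1+\delta_{i,\tau i}$.

Therefore $a_{ii}=1+\delta_{i,\tau i}$, that is, $\chi(1_i,1_i)=0$. By (4), also $\chi(1_i,1_{\tau i})=0$. So $C1_i$ has no positive entry. Having rank zero, it vanishes. The converse is (a).

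**(c)** The definitions of regularity and of $C$ make sense for any residue field. Let $z$ be a slice of $A'=A\otimes_RR'$, and put $\bar A=A'/(z)$.

Every simple $A'$-module $S$ has a presentation $0\to\bar P\to\bar P\to S\to0$, with $\bar P$ projective over $\bar A$. This is because a maximal order over a complete discrete valuation ring is hereditary with a single indecomposable projective. As $\bar P$ has projective dimension one over $A'$, we get $\operatorname{pd}S\le2$ and $[S]=0$ in $K_0(A')$.

Next, $H^0_{\mathfrak m}(\bar A)=0$, so multiplication by $z$ is injective on $H^0_{\mathfrak m}(A')$ and $H^1_{\mathfrak m}(A')$. It is also locally nilpotent on them, since $z\in\operatorname{rad}A'$. Both groups therefore vanish. Thus $A'$ is regular and its Euler form is zero.

Base change to $R'$ is faithfully flat, preserves depth and lengths over the base ring, and commutes with Ext. So $A$ is regular and $\chi=0$. ∎

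**Example 9.** Let $q$ be odd, let $\nu\in\mathbb F_q$ be a non-square, and put
$$R=\mathbb F_q[[a,b]],\qquad A=R\langle x,y\rangle/(x^2-\nu a,\ y^2-a,\ xy+yx-b).$$
Over $\mathbb F_{q^2}$ the elements $x\pm\sqrt\nu\,y$ anticommute, and their squares form a regular system of parameters. So $A$ becomes the standard terminal quaternion order. Theorem 2 gives
$$\zeta_A(s)=\prod_{n\ge1}(1-q^{n-1-ns})^{-1}.$$

However, $A$ is local with residue field $\mathbb F_q$. A slice, or an ideal $\mathfrak a$ as in [Ly], would therefore give a surjection $A\to\mathbb F_q[[T]]$. The relation $x^2=\nu y^2$ forces the images of $x$ and $y$ to lie in $(T^2)$, so there is no such surjection.

## 5. Proof of Theorem 3

For a finite-colength $eAe$-submodule $L\subseteq eP$, put
$$\tilde L=\{x\in P:eAx\subseteq L\}.$$
This is the kernel of $P\to\operatorname{Hom}_{eAe}(eA,eP/L)$, so it has finite colength. It is the largest submodule $N\subseteq P$ with $eN=L$.

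A finite-colength submodule $N$ thus equals $\widetilde{eN}$ exactly when $P/N$ has no nonzero submodule killed by $e$, that is, when $s(N)|_J=0$. So $N\mapsto eN$ is a bijection from these submodules to the finite-colength submodules of $eP$. The multiplicity vector of $eP/eN$ is $v(N)|_{I\setminus J}$. This proves the formula.

The second assertion is Auslander's construction. Let $M$ be an $R$-reflexive $B$-module having $B$ and all the indecomposable reflexive modules as summands. Then $A=\operatorname{End}_B(M)^{\rm op}$ is reflexive, so it has depth two.

Every $A$-module is the cokernel of $\operatorname{Hom}_B(M,f)$ for some morphism $f$ in $\operatorname{add}M$. The kernel of $f$ is reflexive, hence lies in $\operatorname{add}M$. So $\operatorname{gl.dim}A\le2$.

Let $e$ be the projection onto $B$. Then $eAe=B$, and a reflexive module $L$ equals $eP$ for the projective module $P=\operatorname{Hom}_B(M,L)$. ∎

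## 6. Proof of Theorem 4

### Quoted results

Let $C_J$ be a symmetric generalised Cartan matrix. For $v,\lambda\in\mathbb N^J$, let $\mathfrak M(v,\lambda)$ be the smooth complex Nakajima quiver variety, and put
$$p(v,\lambda)=\sum_i b_{2i}(\mathfrak M(v,\lambda))\,q^i,\qquad d(v,\lambda)=\lambda\cdot v-\tfrac12C_Jv\cdot v.$$
In finite type we identify $v$ with $\sum v_j\alpha_j$ and $\lambda$ with $\sum\lambda_j\varpi_j$.

**(Q1)** (Hausel [H].) Take $\tau=\mathrm{id}$ and $d_i=1$ in the definitions of $K_J$ and $(q)_{\mathbf k}$. In commuting variables $X_j$, set
$$F_\lambda=\sum_{\mathbf k\in K_J}\frac{q^{\frac12\sum_nC_Jk_n\cdot k_n-\lambda\cdot k_0}}{(q)_{\mathbf k}}X^{k_0+k_1+\cdots}.$$
Then
$$F_\lambda/F_0=\sum_v p(v,\lambda)\,q^{-d(v,\lambda)}X^v.$$
This is Hausel's formula with $q$ replaced by $q^{-1}$. The $k_n$ record the column lengths of his partitions.

**(Q2)** (Kodera–Naoi [KN, Theorem 1.2]; Fourier–Littelmann [FL, Theorem 7]; see also [KN, §3].) Let $C_J$ be of irreducible ADE type, and let $W(\lambda)$ be the graded Weyl module of the current algebra. Its subspace of weight $\lambda-v$ and degree $d(v,\lambda)-i$ has dimension $b_{2i}(\mathfrak M(v,\lambda))$.

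As a graded module, $W(\lambda)$ is a level-one affine Demazure module, with generator of weight $\Lambda_0+\lambda$. The highest weight of the ambient module is
$$\Lambda_0+\omega+\tfrac12\bigl((\lambda,\lambda)-(\omega,\omega)\bigr)\delta,$$
where $\omega$ is the zero or minuscule dominant weight congruent to $\lambda$ modulo $Q_\Delta$.

**(Q3)** (Demazure character formula [Ku, Chapter 8].) The character of a Demazure submodule of the integrable module of highest weight $\Lambda$ is obtained from $\mathrm e^\Lambda$ by applying a sequence of operators
$$\partial_i\mathrm e^\mu=\frac{\mathrm e^\mu-\mathrm e^{s_i\mu-\alpha_i}}{1-\mathrm e^{-\alpha_i}}.$$

### The key identity

**Lemma 10.** *If $C_J$ has ADE components and $\lambda$ is dominant, then*
$$\sum_vp(v,\lambda)\,\gamma(\lambda-v)=1.$$

At $q=1$ this is Nakajima's theorem that standard modules have quantum dimension one [N2]. The identity is closely related to the Gaussian integrals of $q$-Hermite polynomials in [CF].

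*Proof.* The sum is multiplicative over components, so assume that $\Delta$ is irreducible. Put $\kappa=h+1$ and $\hat\rho=\rho+h\Lambda_0$. For a level-one weight $\mu=\Lambda_0+\beta-n\delta$, define
$$\ell(\mathrm e^\mu)=\varepsilon(\beta)\,q^{\,n-(\beta,\beta+2\rho)/2\kappa}
=\varepsilon(\beta)\,q^{-(|\mu+\hat\rho|^2-|\hat\rho|^2)/2\kappa},$$
and extend linearly.

Consider the shifted reflection $\mu\mapsto s_i\mu-\alpha_i=s_i(\mu+\hat\rho)-\hat\rho$. It preserves $|\mu+\hat\rho|^2$. On $x=\beta+\rho$ it acts by a finite simple reflection if $i\ne0$, and by $x\mapsto s_\theta x+\kappa\theta$ if $i=0$, where $\theta$ is the highest root.

The function $\prod_{\alpha>0}\sin(\pi(x,\alpha)/\kappa)$ is alternating under the finite Weyl group. It is invariant under translation by $\kappa Q_\Delta$, because $(\xi,2\rho)$ is even for $\xi\in Q_\Delta$. So each shifted reflection changes the sign of $\ell$.

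It follows that $\ell\circ\partial_i=\ell$. To see this, let $m=\langle\mu,\alpha_i^\vee\rangle$.

- If $m\ge0$, then $\partial_i\mathrm e^\mu=\sum_{j=0}^m\mathrm e^{\mu-j\alpha_i}$. The shifted reflection permutes the terms with $1\le j\le m$ by $j\mapsto m+1-j$, so they contribute zero.
- If $m=-1$, then $\partial_i\mathrm e^\mu=0$. Also $\ell(\mathrm e^\mu)=0$, because the shifted reflection fixes $\mu$.
- If $m\le-2$, use $\partial_i\mathrm e^\mu=-\partial_i\mathrm e^{s_i\mu-\alpha_i}$ and the first case.

Now shift all weights in (Q2) by $-\frac12(\lambda,\lambda)\delta$. With $\beta=\lambda-v$, we have $d(v,\lambda)=\frac12((\lambda,\lambda)-(\beta,\beta))$. The Demazure character therefore becomes
$$\sum_{v,i}b_{2i}(\mathfrak M(v,\lambda))\;\mathrm e^{\Lambda_0+\beta-(i+(\beta,\beta)/2)\delta}.$$
Its image under $\ell$ is the sum in the lemma. By (Q3), this image equals
$$\ell\bigl(\mathrm e^{\Lambda_0+\omega-(\omega,\omega)\delta/2}\bigr)=\gamma(\omega).$$

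For $\alpha>0$ we have $(\omega,\alpha)\in\{0,1\}$ and $0<(\omega+\rho,\alpha)\le h$. Thus $\varepsilon(\omega)=1$, and
$$(\omega,2\rho)=\sum_{\alpha>0}(\omega,\alpha)^2=h\,(\omega,\omega).$$
Hence $\gamma(\omega)=1$. ∎

This also explains why the exponent in $\gamma(\beta)$ is an integer. If $\varepsilon(\beta)\ne0$, then $\beta+\rho$ is conjugate under $W\ltimes\kappa Q_\Delta$ to $\omega+\rho$ for some zero or minuscule $\omega$. The exponents for $\beta$ and $\omega$ then agree modulo $\mathbb Z$.

### Completion of the proof

We follow the collapsing-fibre strategy of [N2, BGS], with Theorem 1 supplying the decomposition.

Assume for now only that $\tau=\mathrm{id}$, all $d_i=1$, and $C_J$ is a generalised Cartan matrix. By (4), $\chi$ is symmetric, so $\mathbb T$ is commutative. For $v\in\mathbb N^J$, put
$$X^v=q^{w\cdot v-\chi(v,v)/2}t^v.$$
Then $X^vX^{v'}=X^{v+v'}$.

Let $\lambda(u)=(w-Cu)|_J$. Since $t^{u+k_0}=q^{\chi(u,k_0)}t^ut^{k_0}$, the definitions give
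$$D_J=F_0,\qquad H_J(u)=t^uF_{\lambda(u)},\qquad q^{-d(v,\lambda(u))}\,t^uX^v=t^{u+v}.$$
If $z_u^J\ne0$, then $\lambda(u)\in\mathbb N^J$ by (4). Theorem 1 and (Q1) therefore yield
$$Z=\sum_{u\in\mathbb N^I}\sum_{v\in\mathbb N^J}z_u^J\,p(v,\lambda(u))\,t^{u+v}.\tag{9}$$

Now let $C_J$ have ADE components. Multiply the coefficient of each $t^x$ in (9) by $\gamma(\lambda(x))$, and sum over all $x$ with a fixed restriction to $I\setminus J$. Only finitely many $u$ contribute, by Theorem 3. For each of them only finitely many $v$ contribute, since $W(\lambda(u))$ is finite-dimensional.

As weights, $\lambda(u+v)=\lambda(u)-v$. So by Lemma 10 the right side becomes the sum of the $z_u^J$ with the given restriction. Theorem 3 completes the proof. ∎

## 7. Proof of Theorem 5

We need the McKay correspondence over an arbitrary residue field, including mixed characteristic. We use the bundles of Artin–Verdier and Van den Bergh.

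**Lemma 11.** *Let $R$ be split du Val of type $\Delta$, with any residue field $\mathbb F$. Let $J$ be the set of vertices of $\Delta$. There are a regular algebra $A$ and an idempotent $e\in A$ such that:*

- *$I=J\sqcup\{0\}$, $\tau=\mathrm{id}$, and $\operatorname{End}S_i=\mathbb F$ for all $i$;*
- *$C$ is the affine Cartan matrix of $\Delta$;*
- *$eAe=R$, $eP_0=R$, and $eS_i=0$ exactly when $i\in J$.*

*Proof.* Let $Y$ be the minimal resolution, with exceptional curves $E_j$. We use the following standard facts about rational singularities [Li, §§12, 14, 18].

- Taking degrees on the $E_j$ identifies $\operatorname{Pic}Y$ with $\mathbb Z^J$.
- Line bundles with nonnegative degrees are globally generated, and those with positive degrees are ample.
- The closed fibre is the fundamental cycle $F=\sum\theta_jE_j$, where $\theta$ is the highest root, and $H^0(\mathcal O_F)=\mathbb F$.

Let $L_j$ have degree $\delta_{ij}$ on $E_i$. A minimal generating set of $H^1(L_j^{-1})$ defines an extension
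$$0\to\mathcal O_Y^{n_j}\to\mathcal M_j\to L_j\to0.$$
Put $\mathcal M_0=\mathcal O_Y$, $\mathcal M=\bigoplus_i\mathcal M_i$ and $A=\operatorname{End}(\mathcal M)^{\rm op}$.

The bundle $\mathcal M$ is globally generated, satisfies $H^1(\mathcal M^\vee)=0$, has ample determinant, and has $\mathcal O_Y$ as a summand. By [V, Proposition 3.2.7 and Corollary 3.2.8], which hold over any noetherian affine base, these conditions imply that
$$R\operatorname{Hom}(\mathcal M,-):D^b(\operatorname{coh}Y)\to D^b(\operatorname{mod}A)$$
is an equivalence. It is $R$-linear, so complexes supported on $F$ correspond to complexes with finite-length cohomology.

*Regularity.* By adjunction, $\omega_Y$ has degree zero on each $E_j$, so it is trivial. Grothendieck duality then makes $\operatorname{Ext}^n_A(V,M)$ Matlis dual to $\operatorname{Ext}_A^{2-n}(M,V)$ whenever $V$ has finite length. Hence the simple modules have projective dimension at most two. Also $\operatorname{Ext}^n_A(V,A)=0$ for $n<2$, which gives $H^n_{\mathfrak m}(A)=0$ for $n<2$. So $A$ is regular. Since $\operatorname{Ext}^2(S,S)\ne0$ for every simple $S$, we have $\tau=\mathrm{id}$.

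*Simple modules.* Put $\mathcal S_0=\mathcal O_F$ and $\mathcal S_j=\mathcal O_{E_j}(-1)[1]$. We claim that
$$R\operatorname{Hom}(\mathcal M_i,\mathcal S_j)=\mathbb F^{\delta_{ij}}\qquad(i,j\in J\sqcup\{0\}).$$
For $j\in J$, this holds because $\mathcal M_i|_{E_j}$ is globally generated of degree $\delta_{ij}$. For $i=j=0$ it is clear.

Let $i\in J$ and $j=0$. Top cohomology commutes with base change, so minimality of the generating set makes the connecting map $\mathbb F^{n_i}\to H^1(L_i^{-1}|_F)$ bijective. It remains to show that $H^0(L_i^{-1}|_F)=0$. A nonzero map $L_i|_F\to\mathcal O_F$ would be nonzero on global sections. As $H^0(\mathcal O_F)=\mathbb F$, it would be surjective, hence an isomorphism. This contradicts $\deg L_i|_{E_i}=1$, and the claim follows.

So the $\mathcal S_i$ give $r+1$ distinct one-dimensional simple modules. There are no others, because the Grothendieck group of sheaves supported on $F$ is generated by $r+1$ classes: the $\mathcal O_{E_j}$ and one rational point.

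*The Euler form.* On this Grothendieck group, $\chi(\mathcal F,\mathcal G)=-c_1(\mathcal F)\cdot c_1(\mathcal G)$, as one checks on the generators. Since $c_1(\mathcal S_0)=F$ and $c_1(\mathcal S_j)=-E_j$, the matrix $C$ is the affine Cartan matrix.

Finally, take $e$ to be the projection onto $\mathcal M_0$. ∎

We quote one more result.

**(Q4)** For the affine quiver of type $\Delta$, write a dimension vector as $v=n\delta-\beta$ with $\beta\in Q_\Delta$. Then $\mathfrak M(v,1_0)$ is nonempty exactly when $m=n-\frac12(\beta,\beta)\ge0$. In that case it is diffeomorphic to $\operatorname{Hilb}^m(\tilde S)$, where $\tilde S$ is the minimal resolution of the complex Kleinian singularity [N1, Kz]. By Göttsche's formula [GS],
$$\sum_{m,i}b_{2i}(\operatorname{Hilb}^m\tilde S)\,q^iT^m=G(T),\qquad G(T):=\prod_{m\ge1}(1-q^{m-1}T^m)^{-1}(1-q^mT^m)^{-r}.$$

*Proof of Theorem 5.* Take $A$ from Lemma 11 and $P=P_0$. Equation (9), applied with all of $I$ in place of $J$, gives $z_v=p(v,1_0)$.

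For $v=n\delta-\beta$, we have $v_0=n$ and $\sum_{j\in J}(1_0-Cv)_j\varpi_j=\beta$. Theorem 4 and (Q4) now give
$$\sum_nz_n(R)T^n=\sum_{\beta\in Q_\Delta}\gamma(\beta)\sum_n p(n\delta-\beta,1_0)\,T^n=\Theta_\Delta(q,T)\,G(T).$$

For the global formula, the reduced exceptional fibre has Serre zeta function $Z_E(T)=(1-T)^{-1}(1-qT)^{-r}$. Hence $G(T)=\prod_mZ_E(q^{m-1}T^m)$. At a regular point the local factor is $\prod_m(1-q^{m-1}T^m)^{-1}$, by Theorem 2. Multiply over all closed points of $X$. ∎

**Example 12.** In type $A_1$,
$$\Theta=1-qT-q^2T^4+(q^5+q^7)T^9+\cdots,$$
so the ideal-counting series begins
$$1+T+(1+q+q^2)T^2+(1+q+2q^2+q^3)T^3+(1+q+2q^2+3q^3+2q^4)T^4+\cdots.$$
This agrees with a direct count in $\mathbb F_q[[x,y,z]]/(xy-z^2)$. In colength four, for instance, the Hilbert functions $(1,3)$, $(1,2,1)$ and $(1,1,1,1)$ contribute $1$, $q(q+1)(q^2+q+1)$ and $q^3(q+1)$ ideals respectively.

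## 8. Proof of Theorem 6

Submodules of colength $n$ contain $\mathfrak m^nP$, so they form closed subschemes of Grassmannians of $P/\mathfrak m^nP$. Completed extension of the ground field preserves regularity and the resolutions (2). Hence Lemma 7 applies at every field-valued point, with the same $C$ and $\tau$.

Let $f(v,s)$ be the class of the reduced locally closed stratum on which $v(N)=v$ and $s(N)=s$. On this stratum $g(N)$ is also constant, by (4). So the multiplicity spaces of $\operatorname{soc}(P/N)$ and of $N/\operatorname{rad}N$ form vector bundles.

Consider the variety of pairs in Lemma 8. Over each stratum, each of its two projections is a product of Grassmann bundles. Thus
$$\sum_sf(v+k,s)\binom sk_{\mathbb L}=\sum_sf(v,s)\binom{w-Cv+\tau s}k_{\mathbb L},\tag{10}$$
where the sums run over nonempty strata.

We have $f(0,0)=1$, and $f(v,0)=0$ for $v\ne0$. The matrix $\bigl(\binom sk_{\mathbb L}\bigr)_{s,k\ne0}$ is unitriangular. So (10) shows, by induction on $|v|$, that every $f(v,s)$ lies in $\mathbb Z[\mathbb L]$.

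This subring of $K_0(\mathrm{Var}_{\mathbb F})$ is a polynomial ring, as the virtual Poincaré polynomial shows. We may therefore work over $\mathbb Q(\mathbb L)$. With (10) in place of Lemma 8, the proofs of Theorems 1 and 2(a) apply unchanged.

In Theorem 3, the map $N\mapsto eN$ is a morphism from a finite disjoint union of strata to the Quot scheme of $eP$. It is bijective on $K$-points for every field $K\supseteq\mathbb F$. Such a morphism is a piecewise isomorphism, so the two classes are equal.

The deductions of Theorem 4 and of the local formula in Theorem 5 use only Theorems 1 and 3, Lemmas 7 and 11, and identities valid for an indeterminate $q$. They therefore hold with $q=\mathbb L$. ∎
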